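\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf A two-weight proof of the unique continuation inequalities for the parabolic-elliptic chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two unique continuation inequalities of Wang and Zheng for a parabolic-elliptic chemotaxis system on a bounded $C^2$ domain. It rests on a monotonicity formula for one global frequency function built from two weights: a Fursikov--Imanuvilov function, and an explicit quadratic well that covers its critical points. The solution is never localized, and no chain of balls or three-time convexity inequality is needed. The H\"older exponent depends only on the domain and the observation set.

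\medskip
\noindent{\bf Keywords:} Unique continuation; chemotaxis; frequency function; monotonicity formula

\medskip
\noindent{\bf AMS subject classifications:} 35B60, 35K55.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ $(n\ge1)$ be a bounded connected open set of class $C^2$, and let $a,b>0$. We consider the following parabolic-elliptic form of the Keller--Segel model \cite{KS}:
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-\Delta u+\nabla\cdot(u\nabla v)=0&\text{in }\Omega\times(0,T],\\
-\Delta v+av=bu&\text{in }\Omega\times(0,T],\\
u=v=0&\text{on }\partial\Omega\times(0,T],\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $u$ is the density of a population and $v$ is that of a chemical which attracts it. Wang and Zheng \cite{WZ} proved two inequalities that control a solution by the values of $u$ on a small open set at the single time $T$. Our aim is to prove these inequalities more simply.

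Estimates of this kind are usually derived from a parabolic frequency function; see \cite{Poon,EFV,PW}. A Gaussian weight suffices when $\Omega$ is star-shaped about a point of the observation set. For a general domain, \cite{PWZ,Phung,WZ} cut the solution off on star-shaped pieces, estimate the resulting errors, and propagate smallness along chains of balls. Local estimates also underlie the recent paper \cite{DLZ}. More general weights are treated in \cite{BP,Phung} by means of the Carleman commutator, as in \cite{EKPV}.

The work closest to ours is that of Buffe and Phung \cite{BuP}, extended to equations with drift in \cite{DWZ}. For the Neumann problem on a smooth domain, they avoid localization as follows. From a Morse function with $d$ critical points and distinct critical values they construct $d$ functions, so that each critical point is in turn the global maximum. The boundary condition doubles this to $2d$ weights. They then solve a system of differential inequalities to obtain a convexity estimate at three times, from which the weights are removed.

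We prove the following form of \cite[Theorem 1.1]{WZ}. As in that paper, set
\begin{equation}\label{M}
M:=\max\{1,\|u\|_{L^\infty(\Omega\times(0,T))}\}.
\end{equation}

\begin{theorem}\label{main}
Let $\omega\subset\Omega$ be open and nonempty, and let $(u,v)$ solve \eqref{sys} on $[0,T]$ with $u_0\in L^\infty(\Omega)$. There are $\gamma=\gamma(\Omega,\omega)\in(0,1)$ and $D,C>0$, depending only on $\Omega,\omega,a,b,T$ and $M$, with the following properties.

\noindent$(i)$ One has
\begin{equation}\label{first}
\int_\Omega\big(|u(x,T)|^2+|v(x,T)|^2\big)dx\le D\Big(\int_\Omega|u_0|^2dx\Big)^{1-\gamma}\Big(\int_\omega|u(x,T)|^2dx\Big)^{\gamma}.
\end{equation}
$(ii)$ If $u_0\ne0$, then
\begin{equation}\label{second}
\int_\Omega|u_0|^2dx\le C\exp\Big(C\frac{\|u_0\|_{L^2(\Omega)}^2}{\|u_0\|_{H^{-1}(\Omega)}^2}\Big)\int_\omega|u(x,T)|^2dx.
\end{equation}
\end{theorem}

\begin{remark}
We comment on the statement and on the proof.
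\begin{itemize}
\item[(a1)] The statement in \cite{WZ} lists $\|u_0\|_{L^\infty}$ among the arguments of the constants. In the proof there, this dependence enters through the number \eqref{M}, which is written $M(\|u_0\|_\infty,T)$. So Theorem \ref{main} is the theorem proved in \cite{WZ}, with the gain that $\gamma$ is independent of $M$ and $T$. One may replace $M$ by $\|u_0\|_{L^\infty}$ when $4bT\|u_0\|_{L^\infty}\le1$. In general this replacement makes \eqref{first} false, because of blow-up; see Proposition \ref{constants}. We do not know whether it is always allowed in \eqref{second} alone.

\item[(a2)] The reduction to a linear problem follows \cite{WZ}. From \cite{BuP} we take the use of a vector of small weights, in which one component dominates another near the critical points of the latter. Choosing the width of the weight from the solution, so that its mass concentrates in $\omega$, is an idea of \cite{EFV,PW}. The backward estimate used for $(ii)$ is the classical argument of \cite{BT}, applied in $H^{-1}$ as in \cite{PW,WZ}.

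\item[(a3)] What is new is that two weights suffice for every domain (Lemma \ref{weights}). All critical points of the first weight are covered at once by an explicit well, so their number, values and types play no role. The resulting frequency satisfies a monotonicity formula with no additive error (Lemma \ref{mono}). A single application of this formula places half of the weighted mass in $\omega$, and that is \eqref{first}.
\end{itemize}
\end{remark}

Section 2 collects standard facts. Section 3 proves a global interpolation inequality and contains the whole difficulty. Section 4 deduces Theorem \ref{main} and then discusses the constants. The proof of Theorem \ref{main} uses no result of \cite{WZ} or \cite{BuP}.

\section{Analysis of the system (\ref{sys})}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, for scalar or vector functions, and $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$. The outer unit normal is $\nu$. With $-\Delta$ the Dirichlet Laplacian, we norm $H^{-1}(\Omega)$ by $\|y\|_{-1}:=\|(-\Delta)^{-1/2}y\|$; an equivalent norm only changes $C$ in \eqref{second}. Let $P$ be the Poincar\'e constant, so that $\|y\|\le P\|\nabla y\|$ on $H_0^1(\Omega)$ and $\|y\|_{-1}\le P\|y\|$. For a compact interval $J$, put
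\[
X(J):=H^1(J;L^2(\Omega))\cap L^2(J;H^2(\Omega)\cap H_0^1(\Omega)).
\]
If $y\in X(J)$, then $\|\nabla y\|^2$ is absolutely continuous, with derivative $-2\langle\Delta y,y_t\rangle$.

\subsection{Preliminary lemmas}

For $y\in H^2(\Omega)\cap H_0^1(\Omega)$ and $\psi\in C^\infty(\overline\Omega)$, Rellich's identity reads
\begin{equation}\label{rellich}
-\int_\Omega\Delta y\,(2\nabla\psi\cdot\nabla y+y\Delta\psi)
=\int_\Omega\big(2\nabla^2\psi\nabla y\cdot\nabla y+y\nabla\Delta\psi\cdot\nabla y\big)-\int_{\partial\Omega}\partial_\nu\psi\,|\partial_\nu y|^2.
\end{equation}
It is the divergence theorem for the field $|\nabla y|^2\nabla\psi-(2\nabla\psi\cdot\nabla y+y\Delta\psi)\nabla y$, since $\nabla y=(\partial_\nu y)\nu$ on $\partial\Omega$.

The first lemma is the usual derivative of a Rayleigh quotient (cf.\ \cite{BT,EKPV,Phung}).

\begin{lemma}\label{quot}
Let $f\in X(J)^k$ with $f(t)\ne0$ for all $t\in J$. Let $S=-\Delta+W$, where $W$ is a diagonal matrix with entries in $C^1(\overline\Omega\times J)$. Suppose that $f_t+Sf=g+F$, where $g,F\in L^2(\Omega\times J)^k$ and $\langle g,f\rangle=0$ for a.e.\ $t$. Set
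\[
H:=\|f\|^2,\qquad E:=\|\nabla f\|^2+\langle Wf,f\rangle,\qquad N:=E/H.
\]
These functions are absolutely continuous, and almost everywhere
\begin{equation}\label{HN}
|H'+2E|\le2\|F\|\,\|f\|,\qquad HN'\le\langle W_tf,f\rangle+2\langle Sf,g\rangle+\tfrac12\|F\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $H'=-2E+2\langle F,f\rangle$ and $E'=\langle W_tf,f\rangle+2\langle Sf,f_t\rangle$. The vector $R:=Sf-Nf$ is orthogonal to $f$, so
\[
HN'=E'-NH'=\langle W_tf,f\rangle+2\langle R,f_t\rangle
=\langle W_tf,f\rangle+2\langle Sf,g\rangle-2\|R\|^2+2\langle R,F\rangle.
\]
The last two terms add up to at most $\frac12\|F\|^2$.
\end{proof}

The second is the geometric lemma of Fursikov and Imanuvilov \cite[Lemma 1.1]{FI}, in the form we need. We recall its proof.

\begin{lemma}\label{FI}
For each open ball $B\subset\Omega$ there is $\varphi\in C^\infty(\mathbb R^n)$ with $\partial_\nu\varphi>0$ on $\partial\Omega$ and $\nabla\varphi\ne0$ on $\overline\Omega\setminus B$.
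\end{lemma}

\begin{proof}
Mollifying the signed distance to $\partial\Omega$ gives a smooth function with positive normal derivative. By Sard's theorem, we can subtract a small linear function so that its critical points become nondegenerate. Then $\overline\Omega$ contains finitely many of them, and none lies on $\partial\Omega$. Since $\Omega$ is connected, they are carried into $B$ by a diffeomorphism equal to the identity outside a compact subset of $\Omega$. Compose with its inverse.
\end{proof}

\subsection{Estimates on the system (\ref{sys})}

Solutions are understood as in \cite{WZ}: $u\in C([0,T];L^p(\Omega))$ for every finite $p$, $v(t)=b(a-\Delta)^{-1}u(t)$, and $u$ satisfies Duhamel's formula for the first equation.

\begin{lemma}\label{reduce}
Under the assumptions of Theorem \ref{main}, $M$ is finite and $\|v(t)\|\le\frac ba\|u(t)\|$. Moreover, $u\in L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$ and $u\in X([\delta,T])$ for all $\delta\in(0,T)$. There is a number $K=c(\Omega,a,b)M\ge1$ such that $|\nabla v|\le K$ and
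\begin{equation}\label{ineq}
|u_t-\Delta u|\le K(|u|+|\nabla u|)\quad\text{a.e.\ in }\Omega\times(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Testing the second equation with $v$ bounds $\|v\|$. The elliptic $W^{2,n+1}$ estimate \cite[Section 9.6]{GT} and Sobolev's embedding give
\[
\|v(t)\|_{L^\infty}+\|\nabla v(t)\|_{L^\infty}\le c\|u(t)\|_{L^{n+1}}.
\]
Hence $u\nabla v\in L^2(\Omega\times(0,T))$, and $u$ lies in the stated energy space. Being a weak solution of a linear equation with bounded coefficients and bounded data, $u$ is bounded \cite[Chapter III, Theorem 7.1]{LSU}. Thus $\nabla v$ and $\Delta v=av-bu$ are bounded by $c(\Omega,a,b)M$. Now $u_t-\Delta u=-\nabla v\cdot\nabla u-u\Delta v$ belongs to $L^2(\Omega\times(0,T))$. This gives \eqref{ineq}, and the $L^2$ regularity of the heat equation gives $u\in X([\delta,T])$.
\end{proof}

\section{Global interpolation inequality}

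In this section, $u\in C([0,T];L^2(\Omega))$ is any function that belongs to $X([\delta,T])$ for all $\delta\in(0,T)$ and satisfies \eqref{ineq} with some $K\ge1$. The constants $C_1,C_2,C_3$ depend only on $\Omega$ and $\omega$.

\begin{theorem}\label{interp}
There is $\gamma=\gamma(\Omega,\omega)\in(0,1)$ such that
\begin{equation}\label{holder}
\|u(T)\|^2\le2\Lambda\,\|u(0)\|^{2(1-\gamma)}\,\|u(T)\|_\omega^{2\gamma},\qquad\text{where }\Lambda:=e^{3K^2T+K^2+3/T}.
\end{equation}
\end{theorem}

By \eqref{ineq}, $\frac d{dt}\|u\|^2\le-2\|\nabla u\|^2+2K\|u\|(\|u\|+\|\nabla u\|)\le3K^2\|u\|^2$. Therefore
\begin{equation}\label{energy}
t\mapsto e^{-3K^2t}\|u(t)\|^2\ \text{ is nonincreasing on }[0,T].
\end{equation}
We may assume that $u(T)\ne0$, and then $u(t)\ne0$ for every $t\in[0,T]$.

We first construct the weights. The key property is $(iii)$: wherever one weight is too flat, it lies above the other.

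\begin{lemma}\label{weights}
There are $\psi_1,\psi_2\in C^\infty(\overline\Omega)$ and $\varepsilon\in(0,1)$, depending only on $\Omega$ and $\omega$, such that for $\{i,j\}=\{1,2\}$:
\begin{itemize}
\item[$(i)$] $\partial_\nu\psi_i\ge0$ on $\partial\Omega$;
\item[$(ii)$] $2|\nabla\psi_i|^2\le\psi_i\le1$, $\ |\nabla^2\psi_i|\le\frac18$ and $P|\nabla\Delta\psi_i|\le\frac14$ in $\Omega$;
\item[$(iii)$] at each point of $\Omega$, either $|\nabla\psi_i|^2\ge\varepsilon\psi_i$ or $\psi_i\ge\psi_j+\varepsilon$;
\item[$(iv)$] $\psi_i\ge2\varepsilon$ in $\Omega\setminus\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation, $\overline{B_{3r}}\subset\omega$ for some $r>0$, where $B_r:=\{|x|<r\}$. Let $\varphi_1$ be given by Lemma \ref{FI} with $B=B_r$. Multiplying by a positive number and adding a constant, we arrange that $2\le\varphi_1\le3$ on $\overline\Omega$. Let $\varphi_2$ be smooth, equal to $|x|^2/r^2$ in $B_{2r}$, at least $4$ outside $B_{2r}$, and constant outside $B_{3r}$. Both functions satisfy $|\nabla\varphi_i|^2\le c\varphi_i$ in $\Omega$ for some $c$. Hence $\psi_i:=s\varphi_i$ satisfy $(i)$ and $(ii)$ for a small $s>0$, which we fix. Furthermore,
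\[
\begin{array}{ll}
\psi_1\ge\psi_2+s\ \text{ in }B_r,&\qquad\nabla\psi_1\ne0\ \text{ on the compact set }\overline\Omega\setminus B_r,\\[1mm]
\psi_2\ge\psi_1+s\ \text{ in }\Omega\setminus B_{2r},&\qquad|\nabla\psi_2|^2=4sr^{-2}\psi_2\ \text{ in }B_{2r},
\end{array}
\]
and $\psi_1,\psi_2\ge2s$ in $\Omega\setminus\omega$. So $(iii)$ and $(iv)$ hold when $\varepsilon$ is small.
\end{proof}

Given $h>0$, define
\[
\tau:=T-t+h,\qquad f_i:=e^{-\psi_i/\tau}u,\qquad V_i:=\psi_i-|\nabla\psi_i|^2\qquad(i=1,2).
\]
By $(ii)$, $|\nabla\psi_i|^2\le\frac12\psi_i\le V_i\le\psi_i\le1$. With $f:=(f_1,f_2)$, the frequency function is
\begin{equation}\label{freq}
N:=\frac EH,\qquad H:=\|f\|^2,\qquad E:=\|\nabla f\|^2+\frac1{\tau^2}\sum_{i=1}^2\int_\Omega V_if_i^2.
\end{equation}

\begin{lemma}\label{mono}
There are $C_1,C_2>0$ such that, for every $h>0$,
\begin{equation}\label{logH}
N\le-(\log H)'+C_1K^2\quad\text{a.e.\ in }(0,T),
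\end{equation}
and
\begin{equation}\label{monotone}
t\mapsto\tau^{2-\varepsilon}e^{-C_2K^2t}N(t)\ \text{ is nonincreasing on }(0,T].
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. The equation for $f$.}
Differentiating $u=e^{\psi_i/\tau}f_i$ gives $f_t+Sf=g+F$, where
\[
(Sf)_i:=-\Delta f_i+\frac{V_i}{\tau^2}f_i,\qquad
g_i:=\frac{2\nabla\psi_i\cdot\nabla f_i+f_i\Delta\psi_i}{\tau},\qquad
F_i:=e^{-\psi_i/\tau}(u_t-\Delta u).
\]
Since $\tau g_if_i=\nabla\cdot(f_i^2\nabla\psi_i)$, we have $\langle g,f\rangle=0$. So Lemma \ref{quot} applies on each $[\delta,T]$. By \eqref{ineq},
\[
|F_i|\le K\big(|f_i|+|\nabla f_i|+\tau^{-1}|\nabla\psi_i||f_i|\big).
\]
As $|\nabla\psi_i|^2\le V_i$ and $H\le P^2E$, it follows that
\begin{equation}\label{F}
\|F\|^2\le3K^2(H+E)\le C_1K^2E,\qquad C_1:=3(P^2+1).
\end{equation}
The first inequality in \eqref{HN} now gives $H'+2E\le E+C_1K^2H$, which is \eqref{logH}.

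\smallskip\noindent{\it Step 2. The commutator.}
By \eqref{rellich} and $\tau g_if_i=\nabla\cdot(f_i^2\nabla\psi_i)$,
\begin{align*}
2\langle Sf,g\rangle=\sum_i\Big[&\frac1\tau\int_\Omega\big(4\nabla^2\psi_i\nabla f_i\cdot\nabla f_i+2f_i\nabla\Delta\psi_i\cdot\nabla f_i\big)\\
&-\frac2\tau\int_{\partial\Omega}\partial_\nu\psi_i\,|\partial_\nu f_i|^2-\frac2{\tau^3}\int_\Omega(\nabla\psi_i\cdot\nabla V_i)f_i^2\Big].
\end{align*}
By $(ii)$ and Poincar\'e's inequality, the first integral is at most $\|\nabla f_i\|^2$. By $(i)$, the boundary integral is nonnegative. Finally, $(ii)$ gives
\[
2\nabla\psi_i\cdot\nabla V_i=2|\nabla\psi_i|^2-4\nabla^2\psi_i\nabla\psi_i\cdot\nabla\psi_i\ge|\nabla\psi_i|^2.
\]
Consequently,
\begin{equation}\label{comm}
2\langle Sf,g\rangle\le\frac1\tau\|\nabla f\|^2-\frac1{\tau^3}\sum_i\int_\Omega|\nabla\psi_i|^2f_i^2.
\end{equation}

\noindent{\it Step 3. The gain of $\varepsilon$.}
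For $\{i,j\}=\{1,2\}$ we have, pointwise,
\begin{equation}\label{key}
|\nabla\psi_i|^2f_i^2\ge\varepsilon V_if_i^2-e^{-2\varepsilon/\tau}f_j^2.
\end{equation}
Indeed, in the first case of $(iii)$, $|\nabla\psi_i|^2\ge\varepsilon V_i$. In the second, $f_i^2\le e^{-2\varepsilon/\tau}f_j^2$, so the right side is not positive. Insert \eqref{F}, \eqref{comm} and \eqref{key} into \eqref{HN}, noting that $\partial_t(\tau^{-2}V_i)=2\tau^{-3}V_i$:
\[
HN'\le\frac1\tau\|\nabla f\|^2+\frac{2-\varepsilon}{\tau^3}\sum_i\int_\Omega V_if_i^2+\frac{e^{-2\varepsilon/\tau}}{\tau^3}H+\frac{C_1}2K^2E
\le\Big(\frac{2-\varepsilon}\tau+C_2K^2\Big)E.
\]
The last step uses $1\le2-\varepsilon$, $H\le P^2E$, $K\ge1$, and the boundedness of $\tau^{-3}e^{-2\varepsilon/\tau}$ on $(0,\infty)$. Dividing by $H$ gives \eqref{monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
Put
\[
L:=\log\frac{e^{3K^2T}\|u(0)\|^2}{\|u(T)\|^2}\ge0,\qquad\frac1\rho:=L+K^2+\frac3T,\qquad h:=\kappa\rho,
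\]
where $\kappa\in(0,1]$ is fixed below. Then $2\rho<T$ and $\rho\le K^2\rho\le1$. Since $0\le\psi_i\le1$,
\begin{equation}\label{compare}
2e^{-2/\tau}\|u(t)\|^2\le H(t)\le2\|u(t)\|^2.
\end{equation}

\noindent{\it Step 1. We bound $h^2N(T)$.}
On $J:=[T-2\rho,T-\rho]$ we have $\rho\le\tau\le3\rho$. By \eqref{logH}, \eqref{compare} and \eqref{energy},
\[
\int_JN\,dt\le\log\frac{H(T-2\rho)}{H(T-\rho)}+C_1K^2\rho\le\frac2\rho+L+C_1\le\frac{3+C_1}\rho.
\]
Hence $N(t_0)\le(3+C_1)\rho^{-2}$ for some $t_0\in J$. Applying \eqref{monotone} between $t_0$ and $T$, we obtain
\[
h^2N(T)\le h^\varepsilon(3\rho)^{2-\varepsilon}e^{2C_2}N(t_0)\le C_3\kappa^\varepsilon,\qquad C_3:=9(3+C_1)e^{2C_2}.
\]
Fix $\kappa=\kappa(\Omega,\omega)$ by $C_3\kappa^\varepsilon=\varepsilon/2$.

\smallskip\noindent{\it Step 2. We locate the mass of $f(T)$.}
By $(iv)$, $V_i\ge\varepsilon$ outside $\omega$. Therefore \eqref{freq} and Step 1 give
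\[
\varepsilon\int_{\Omega\setminus\omega}|f(T)|^2\le h^2E(T)\le\frac\varepsilon2H(T).
\]
So $H(T)\le2\|f(T)\|_\omega^2\le4\|u(T)\|_\omega^2$. By \eqref{compare} and the definition of $\rho$,
\[
\|u(T)\|^2\le2e^{2/h}\|u(T)\|_\omega^2=2\Big(\frac{\Lambda\|u(0)\|^2}{\|u(T)\|^2}\Big)^{2/\kappa}\|u(T)\|_\omega^2.
\]
Rearranging gives \eqref{holder} with $\gamma=\kappa/(2+\kappa)$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
{\it Step 1. Proof of \eqref{first}.}
By Lemma \ref{reduce}, Theorem \ref{interp} applies to $u$, and $\|v(T)\|\le\frac ba\|u(T)\|$. This gives \eqref{first} with $D=2(1+b^2/a^2)\Lambda$.

\smallskip\noindent{\it Step 2. Proof of \eqref{second}.}
Let $\zeta:=\|u_0\|^2/\|u_0\|_{-1}^2$. By Lemma \ref{reduce}, the function $w:=(-\Delta)^{-1/2}u$ belongs to $X([0,T])$ and satisfies
\[
\|w_t-\Delta w\|=\|\nabla\cdot(u\nabla v)\|_{-1}\le K\|u\|=K\|\nabla w\|.
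\]
Apply Lemma \ref{quot} to $w$, with $W=0$ and $g=0$, on any interval $[0,t_1]$ where $u(t)\ne0$. Now $H=\|u\|_{-1}^2$ and $N(0)=\zeta$, and \eqref{HN} gives
\[
N'\le\tfrac12K^2N,\qquad(\log H)'\ge-2N-2K\sqrt N\ge-3N-K^2.
\]
It follows that
\[
H(t_1)\ge H(0)\exp\big(-3Te^{K^2T/2}\zeta-K^2T\big).
\]
The right side is positive and independent of $t_1$. By continuity $H$ has no zero in $[0,T]$, so we may take $t_1=T$. Since $\|u_0\|^2=\zeta H(0)\le e^\zeta H(0)$ and $H(T)\le P^2\|u(T)\|^2$, we get
\[
\|u_0\|^2\le C'e^{C'\zeta}\|u(T)\|^2,\qquad C'=C'(P,K,T).
\]
Together with \eqref{holder}, this yields $\|u_0\|^2\le(2\Lambda C'e^{C'\zeta})^{1/\gamma}\|u(T)\|_\omega^2$, which is \eqref{second}.
\end{proof}

\subsection{A consequence, and the role of $M$}

\begin{corollary}
In the setting of Theorem \ref{main}, if $u(T)$ or $v(T)$ vanishes on $\omega$, then $u=v=0$.
\end{corollary}

\begin{proof}
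Since $bu=av-\Delta v$, in both cases $u(T)=0$ on $\omega$. Then $u_0=0$ by \eqref{second}, and $u=v=0$ by \eqref{energy} and Lemma \ref{reduce}.
\end{proof}

It remains to justify Remark 1.1(a1). Nothing above depends on what follows. The blow-up argument is a variant of the classical moment method (cf.\ \cite{Nagai}).

\begin{proposition}\label{constants}
$(i)$ If $4bT\|u_0\|_{L^\infty}\le1$, then $M\le\max\{1,2\|u_0\|_{L^\infty}\}$.

\noindent$(ii)$ Let $\Omega$ be the unit disc in $\mathbb R^2$. There are $T>0$ and solutions $(u_k,v_k)$ on $[0,T]$ whose initial data all have the same $L^\infty$ norm, while $\|u_k(T)\|\to\infty$. Hence \eqref{first} cannot hold with $\gamma$ and $D$ determined by $\Omega,\omega,a,b,T$ and $\|u_0\|_{L^\infty}$.
\end{proposition}

\begin{proof}
$(i)$ Let $y(t):=\int_0^t\|u(s)\|_{L^\infty}ds$. The elliptic maximum principle gives $a|v|\le b\|u(t)\|_{L^\infty}$, so $|\Delta v|\le2by'$. The parabolic one then gives $y'\le\|u_0\|_{L^\infty}e^{2by}$. Integrating, $e^{-2by}\ge1-2bT\|u_0\|_{L^\infty}\ge\frac12$, and so $y'\le2\|u_0\|_{L^\infty}$.

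$(ii)$ We use the standard local theory in $L^3(\Omega)$, obtained by contraction (see \cite[Section 2.3]{WZ}). The existence time is bounded below in terms of $\|u_0\|_{L^3}$, and the solution depends continuously on $u_0\in L^3(\Omega)$.

Take a bounded $u_0\ge0$ and let $[0,T_*)$ be its maximal interval of existence. Then $u,v\ge0$. Set $m:=\int_\Omega u$ and $I:=\int_\Omega(1-|x|^2)u\le m$. The two equations and \eqref{rellich}, with $y=v$ and $\psi=|x|^2/2$, give
\[
I'+4m=-2\int_\Omega u\,x\cdot\nabla v=\frac1b\Big(\int_{\partial\Omega}|\partial_\nu v|^2+2a\int_\Omega v^2\Big)\ge cm^2
\]
for some $c=c(a,b)>0$. The last step applies the Cauchy--Schwarz inequality to $bm=a\int_\Omega v-\int_{\partial\Omega}\partial_\nu v$. Choose $u_0$ with $I(0)>8/c$. Then $I'\ge\frac c2I^2$, so $T_*<\infty$.

Let $z:=u^{3/2}$. Test the first equation with $3u^2$, and use $-\Delta v\le bu$ and Ladyzhenskaya's inequality $\|z\|_{L^4}^2\le c'\|z\|\|\nabla z\|$. We find
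\[
\frac d{dt}\|z\|^2\le-\frac83\|\nabla z\|^2+2b\|u\|\,\|z\|_{L^4}^2\le c''\|u\|^2\|z\|^2.
\]
If $\|u\|$ were bounded on $[0,T_*)$, then $\|u\|_{L^3}$ would be too, and the solution would continue past $T_*$. So $\|u(t_k)\|\to\infty$ for some $t_k\in(T_*/2,T_*)$.

Put $T:=T_*/2$. The solutions $u(\cdot+t_k-T)$ exist on $[0,T]$. Their initial data are bounded by $A:=\|u\|_{L^\infty(\Omega\times(0,T))}$, and their final values are unbounded in $L^2$. Redefine each initial datum to equal $A$ on a set of small positive measure. By continuous dependence, if the set is small enough, the new solution $u_k$ exists on $[0,T]$ and $\|u_k(T)-u(t_k)\|\le1$. This proves the first assertion. The second follows because \eqref{first} implies $\|u(T)\|^2\le D^{1/(1-\gamma)}\|u_0\|^2$.
\end{proof}

\end{document}
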